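\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\GU}{\mathfrak{U}}
\newcommand{\GK}{\mathfrak{K}}
\newcommand{\GL}{\mathfrak{L}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Kac--Moody Pro-$p$ Groups]
{Kac--Moody Pro-$p$ Groups That Are Not of Type $\FP_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over every finite field, we construct simply-laced Kac--Moody groups whose
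pro-$p$ Sylow subgroups are finitely generated but not of type $\FP_\infty$.
Over every prime field, we also obtain Kac--Moody groups whose pro-$p$ Sylow
subgroups are finitely generated but not finitely presented.
\end{abstract}
\maketitle

\section{Introduction.}

Let $A=(a_{ij})$ be a generalized Cartan matrix and let $q$ be a power of a
prime $p$. The maximal Kac--Moody group over $\F_q$ of Mathieu and Rousseau
\cite{Mat}\cite{R} is a locally compact group with an open pro-$p$ Sylow
subgroup $U_A(q)$. A basic problem is to find the finiteness properties of
$U_A(q)$.

A pro-$p$ group $G$ is of type $\FP_m$ if and only if the continuous
cohomology $H^j(G,\F_p)$ is finite for all $j\leq m$. It is of type
$\FP_\infty$ if this holds for every $m$. Type $\FP_1$ means finite generation
and type $\FP_2$ means finite presentability, both as a pro-$p$ group. These
properties are commensurability invariants, and $p$-adic analytic pro-$p$
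groups have all of them (see \cite{SW}).

Set $M_A=\max_{i\neq j}|a_{ij}|$. Capdeboscq and R\'emy proved that $U_A(q)$
is finitely generated whenever $p>M_A$ \cite{CR}. In the untwisted affine
case, $U_A(q)$ is a pro-$p$ Iwahori subgroup of a Chevalley group over
$\F_q((t))$. Presentations of Chevalley groups over $\F_q[[t]]$ were obtained
by Capdeboscq, Lubotzky, and R\'emy \cite{CLR}.

To our knowledge, it has remained open whether the condition $p>M_A$ implies
type $\FP_\infty$, or even type $\FP_2$. We show that it does not imply
$\FP_\infty$ over any finite field, and that it does not imply $\FP_2$ over
any prime field.

Our examples are built from the following matrices. Fix integers
$M,n\geq1$.

\begin{defn}\label{defn-C}
\begin{itemize}
\item[(1)] Let $A$ be the symmetric generalized Cartan matrix indexed by
$I=\{1,\ldots,n+3\}$ whose off-diagonal entries are
\[
a_{ij}=\begin{cases}
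-M&\text{if } i,j\leq n+1,\\
-1&\text{if } i,j\geq n+1,\\
0&\text{otherwise.}
\end{cases}
\]
\item[(2)] We set $\lambda_1=\cdots=\lambda_{n+1}=M$, $\lambda_{n+2}=1$, and
$\lambda_{n+3}=0$.
\item[(3)] Let $C(M,n)$ be the symmetric generalized Cartan matrix obtained
from $A$ by adding pairwise non-adjacent indices $o_0,\ldots,o_n$. The entry
between $o_t$ and $i\in I$ is $1-\lambda_i$ if $i\leq t$, and $-\lambda_i$ if
$i>t$.
\end{itemize}
\end{defn}

The matrix $C=C(M,n)$ is indecomposable of size $2n+4$, and $M_C=M$.

\begin{thm}\label{thm-main}
Assume that $q\leq M(M+1)^n$. If a generalized Cartan matrix $B$ has $C(M,n)$
as a principal submatrix, then $H^j(U_B(q),\F_p)$ is infinite for some
$j\leq n+1$.
\end{thm}

Combining this with \cite{CR}, we obtain

\begin{cor}\label{cor-main}
Let $q=p^r$ and $m=\lceil\log_2q\rceil$.
\begin{itemize}
\item[(1)] For the simply-laced matrix $C=C(1,m)$, the group $U_C(q)$ is
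finitely generated and is not of type $\FP_{m+1}$.
\item[(2)] For $C=C(p-1,r)$, the group $U_C(q)$ is finitely generated and is
not of type $\FP_{r+1}$. In particular, it is not finitely presented if $q=p$.
\item[(3)] Among the simply-laced matrices $B$ of size $N$, the proportion for
which $U_B(q)$ is of type $\FP_{m+1}$ tends to $0$ as $N\to\infty$.
\end{itemize}
\end{cor}

In these cases no open pro-$p$ subgroup of the Kac--Moody group is of type
$\FP_\infty$. Our matrices grow with $q$. We do not decide whether
$\FP_\infty$ fails for every indefinite matrix over every finite field, and we
do not determine the least $j$ in Theorem \ref{thm-main}.

The proof compares $2^n$ Kac--Moody groups at once. They form a cube, whose
maps are instances of Marquis's functoriality in the Cartan matrix \cite{M1}.
We bound the invariants of a module attached to the common kernel of these
maps by the cohomology of the vertices. This step is modelled on the higher
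Hopf formulae of Brown and Ellis \cite{BE}, although we do not use their
theorem. The module turns out to be a Weyl module for an affine Levi subgroup,
with a weight that is not $q$-restricted. An argument from Steinberg's tensor
product theorem \cite{St} then shows that its dual has infinitely many
invariants.

The sections are arranged in the following way.

In Section 2, we recall the groups and the canonical basis, and we attach a
crossed homomorphism to an added vertex.

In Section 3, we linearize the cube. The canonical basis allows us to compute
over $\Z$ the part of its kernel that we need.

In Section 4, we count invariants.

In Section 5, we lift vectors to $\F_q$-points of the common kernel.

In Section 6, we prove the cohomological bound and deduce the results above.

\section{Notation}

We write $k=\F_q$. Let $N$ be a graded abelian group whose components are free
of finite rank, and let $R$ be a commutative ring. We write $N_R=N\otimes R$.
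We denote by $\widehat N_R$ the product of the components of $N_R$, and by
$N_R^\vee$ the graded dual of $N_R$.

In this section $A$ is any generalized Cartan matrix, indexed by a finite set
$I$.

\begin{defn}\cite{R}\cite[Chap.~8]{M2}
\begin{itemize}
\item[(1)] Let $\n_A$ be the Lie algebra over $\Q$ with generators $e_i$
$(i\in I)$ and relations $(\ad e_i)^{1-a_{ij}}e_j=0$ $(i\neq j)$.
\item[(2)] Let $\U_A$ be the subring of $U(\n_A)$ generated by the
$e_i^{(m)}=e_i^m/m!$. It is a cocommutative Hopf algebra, graded by
$\deg e_i=\alpha_i$.
\item[(3)] Let $\GU_A$ be the affine group scheme whose coordinate ring is the
graded dual of $\U_A$. We set $U_A(q)=\GU_A(k)$.
\end{itemize}
\end{defn}

The group $\GU_A(R)$ consists of the group-like elements of the completion of
$\U_A\otimes R$. The coordinate ring of $\GU_A$ is a polynomial ring over $\Z$
\cite[\S3]{R}.

\begin{lem}\label{lem-funct}$($cf.\ \cite{M1}$)$
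Let $B=(b_{ij})$ be a generalized Cartan matrix indexed by $I'\subset I$.
\begin{itemize}
\item[(1)] If $|b_{ij}|\leq|a_{ij}|$ for $i,j\in I'$, then the assignments
$e_i\mapsto e_i$ $(i\in I')$ and $e_i\mapsto0$ $(i\notin I')$ induce a
homomorphism $\GU_A\to\GU_B$.
\item[(2)] If $B$ is a principal submatrix of $A$, then this homomorphism has
a section. Hence $H^j(U_B(q),\F_p)$ embeds in $H^j(U_A(q),\F_p)$.
\end{itemize}
\end{lem}

\begin{proof}
The assignments respect the Serre relations, the divided powers, and the
coproduct. The section in (2) is given by $e_i\mapsto e_i$.
\end{proof}

From now on $A$ is symmetric, and we write $\U=\U_A$ and $\n=\n_A$. We use the
following properties of the canonical basis, specialized at $v=1$.

\begin{prop}\label{prop-can}\cite[14.3.2, 14.4.3, 33.1.3]{L}
There are a homogeneous $\Z$-basis $\B$ of $\U$ and functions
$\eps_i,\eps_i^*:\B\to\Z_{\geq0}$ $(i\in I)$ with the following properties.
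\begin{itemize}
\item[(1)] The $b\in\B$ with $\eps_i(b)\geq m$ span
$\sum_{l\geq m}e_i^{(l)}\U$. Those with $\eps_i^*(b)\geq m$ span
$\sum_{l\geq m}\U e_i^{(l)}$.
\item[(2)] If $\eps_i(b)=m$, then there is $b'\in\B$ with $\eps_i(b')=0$ such
that $e_i^{(m)}b'-b$ is a $\Z$-combination of elements $b''\in\B$ with
$\eps_i(b'')>m$.
\end{itemize}
\end{prop}

We record a dominant weight $\xi$ by the integers
$\xi_i=\langle h_i,\xi\rangle\geq0$. The fundamental weights are denoted by
$\omega_i$.

\begin{defn}
For a dominant weight $\xi$, we set
\[
V(\xi)=\U\Big/\sum_{i\in I}\sum_{l>\xi_i}\U e_i^{(l)},\qquad
\B(\xi)=\{b\in\B\mid\eps_i^*(b)\leq\xi_i\text{ for all }i\}.
\]
The image of $1$ is denoted by $v_\xi$ and is placed in degree $0$.
\end{defn}

By Proposition \ref{prop-can} (1), the Weyl module $V(\xi)$ is free with basis
$\B(\xi)$. The space $V(\xi)_\Q$ is the irreducible integrable module of lowest
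weight $-\xi$ \cite[10.4]{K}. The lattice $V(\xi)$ is stable under the divided
powers of the negative Chevalley generators $f_i$. If $\xi'_i\leq\xi_i$ for
all $i$, there is a surjection of graded $\U$-modules $V(\xi)\to V(\xi')$. It
sends $b\in\B(\xi)$ to $b$ if $b\in\B(\xi')$, and to $0$ otherwise.

\begin{prop}\label{prop-GL}\cite{GL}
The space $H_l(\n,V(\xi)_\Q)$ has a homogeneous basis indexed by the elements
$w$ of length $l$ in the Weyl group. The vector indexed by $w$ has degree
$\xi+\rho-w(\xi+\rho)$, where $\rho=\sum_i\omega_i$.
\end{prop}

\begin{defn}
Let $A[\xi]$ be the symmetric generalized Cartan matrix indexed by
$I\sqcup\{0\}$ that extends $A$ by $a_{0i}=a_{i0}=-\xi_i$. For
$g\in\GU_{A[\xi]}(R)$, we denote by $\bar g$ its image in $\GU_A(R)$.
\end{defn}

\begin{lem}\label{lem-D}
The $\U$-module $V(\xi)\oplus\Z\mathbf1$, with trivial action on $\mathbf1$,
becomes a $\U_{A[\xi]}$-module under the rules $e_0\mathbf1=v_\xi$ and
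$e_0V(\xi)=0$. For $g\in\GU_{A[\xi]}(R)$, set
\[
D_\xi(g)=g\mathbf1-\mathbf1\in\widehat{V(\xi)}_R .
\]
Then the following hold.
\begin{itemize}
\item[(1)] $D_\xi(gg')=D_\xi(g)+\bar gD_\xi(g')$.
\item[(2)] $D_\xi(hgh^{-1})=hD_\xi(g)$ for $h\in\GU_A(R)$.
\item[(3)] If $\xi'_i\leq\xi_i$ for all $i$, then $D_\xi$ and $D_{\xi'}$ are
compatible with the maps $\GU_{A[\xi]}\to\GU_{A[\xi']}$ and
$V(\xi)\to V(\xi')$.
\end{itemize}
\end{lem}

\begin{proof}
Every word containing $e_0$ kills $V(\xi)$, and every word containing $e_0$
twice acts as zero. The element $(\ad e_i)^{1+\xi_i}e_0$ sends $\mathbf1$ to
$e_i^{1+\xi_i}v_\xi=0$. The element $(\ad e_0)^{1+\xi_i}e_i$ contains $e_0$ at
least twice, unless $\xi_i=0$, in which case it is the previous element up to
sign. So the Serre relations hold, and the divided powers preserve the lattice.
(1) and (2) follow from the definition. (3) holds because the surjection
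$V(\xi)\oplus\Z\mathbf1\to V(\xi')\oplus\Z\mathbf1$ commutes with all the
generators.
\end{proof}

\section{A Cube of Weyl Modules}

For the rest of the paper, $A$ and $\lambda=\sum_i\lambda_i\omega_i$ are as in
Definition \ref{defn-C}. We set
\[
S=\{1,\ldots,n\},\qquad J=\{n+1,n+2,n+3\}.
\]
The principal submatrix indexed by $J$ is of affine type $A_2^{(1)}$. We
denote the objects attached to it by $\n_J$, $\U_J$, $\GU_J$, and $V_J(\xi)$.

\begin{defn}
For $T\subset S$, we set $\lambda^T=\lambda-\sum_{i\in T}\omega_i$ and
$V_T=V(\lambda^T)$. We write $V=V_\emptyset$ and
\[
Z=\bigcap_{i\in S}\ker(V\to V_{\{i\}}).
\]
\end{defn}

We always sum the maps between the vertices $T$ and $T\sqcup\{i\}$ of a cube
with the sign $(-1)^{|\{l\in T\mid l<i\}|}$.

\begin{lem}\label{lem-exact}
The module $Z$ has the basis
$\B_Z=\{b\in\B(\lambda)\mid\eps_i^*(b)=M\text{ for all }i\in S\}$. The sequence
of graded $\U$-modules
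\[
0\to Z\to V\to\bigoplus_{|T|=1}V_T\to\bigoplus_{|T|=2}V_T\to\cdots\to V_S\to0
\]
is exact, and it splits over $\Z$ in each degree.
\end{lem}

\begin{proof}
For $b\in\B(\lambda)$, set $S_b=\{i\in S\mid\eps_i^*(b)<M\}$. Then
$b\in\B(\lambda^T)$ if and only if $T\subset S_b$. So the complex
$V\to\cdots\to V_S$ is the direct sum, over $b$, of the augmented cochain
complexes of the simplices with vertex sets $S_b$. Such a complex is
contractible if $S_b\neq\emptyset$. Otherwise it is $\Z$ in degree $0$.
\end{proof}

\begin{defn}
For $i\in S$, we set $d_i=M(M+1)^{i-1}$. We also set
\[
\gamma=\sum_{i\in S}d_i\alpha_i,\qquad\beta=\alpha_0+\gamma,\qquad
z=e_n^{(d_n)}\cdots e_1^{(d_1)}v_\lambda\in V,
\]
\[
e_\beta=\frac{(\ad e_n)^{d_n}}{d_n!}\cdots\frac{(\ad e_1)^{d_1}}{d_1!}\,e_0
\in\n_{A[\lambda]} .
\]
\end{defn}

Note that
\begin{equation}\label{eq-d}
d_i=M+M(d_1+\cdots+d_{i-1}),\qquad d_1+\cdots+d_n=(M+1)^n-1 .
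\end{equation}

\begin{lem}\label{lem-root}
\begin{itemize}
\item[(1)] We have $e_\beta^m/m!\in\U_{A[\lambda]}$ for all $m\geq0$.
\item[(2)] For $i\in S$, the image of $e_\beta$ in
$\n_{A[\lambda^{\{i\}}]}$ is zero.
\item[(3)] The vector $z=e_\beta\mathbf1$ belongs to $Z$, and it generates the
component of $V$ of degree $\gamma$.
\end{itemize}
\end{lem}

\begin{proof}
(1) By \eqref{eq-d}, we have $\beta=s_n\cdots s_1\alpha_0$. Up to sign,
$e_\beta$ is the image of $e_0$ under the standard lift of $s_n\cdots s_1$.
This lift preserves the integral form of the enveloping algebra of the
Kac--Moody algebra \cite[\S4]{T}, which gives (1).

(2) For the bilinear form given by $A[\lambda]$, we have $(\beta,\beta)=2$.
For the form given by $A[\lambda^{\{i\}}]$, we therefore have
$(\beta,\beta)=2+2d_i>2$. Hence $\beta$ is not a root for the latter matrix.

(3) We have $e_\beta\mathbf1=z$, because the $e_i$ with $i\in I$ kill
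$\mathbf1$. So $z\in Z$ by (2). Since $\gamma=\lambda-s_n\cdots s_1\lambda$,
the component of degree $\gamma$ has rank one. It is generated by $z$, because
$f_1^{(d_1)}\cdots f_n^{(d_n)}z=\pm v_\lambda$.
\end{proof}

\begin{lem}\label{lem-gen}
The $U(\n)$-module $Z_\Q$ is generated by its components of degrees
$\sum_{i\in S}d_i\alpha_{\sigma(i)}$, where $\sigma$ runs through the
permutations of $S$.
\end{lem}

\begin{proof}
Let $\nu$ be a degree that occurs in $H_0(\n,Z_\Q)$. By the description of
$\B_Z$, every $\alpha_i$ with $i\in S$ appears in $\nu$.

Split the sequence of Lemma \ref{lem-exact} into short exact sequences. Their
long exact homology sequences show that $\nu$ occurs in
$H_{|T|}(\n,(V_T)_\Q)$ for some $T\subset S$. By Proposition \ref{prop-GL},
\[
\nu=\lambda^T+\rho-w(\lambda^T+\rho)
\]
for some $w$ of length $|T|\leq n$. A reduced word for $w$ must contain every
$s_i$ with $i\in S$. Hence $T=S$ and $w=s_{\sigma(n)}\cdots s_{\sigma(1)}$ for
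some permutation $\sigma$. Since $\langle h_i,\lambda^S+\rho\rangle=M$ for
$i\in S$, formula \eqref{eq-d} gives $\nu=\sum_id_i\alpha_{\sigma(i)}$.
\end{proof}

\begin{defn}
The $S$-degree of an element of degree $\sum_{i\in I}\nu_i\alpha_i$ is
$\sum_{i\in S}\nu_i\alpha_i$. Let $Y$ be the part of $Z$ of $S$-degree
$\gamma$, and let $\pr:Z\to Y$ be the projection that kills the other
$S$-degrees. We set
\[
\mu=M(M+1)^n\omega_{n+1}+\omega_{n+2}.
\]
\end{defn}

\begin{prop}\label{prop-Y}
\begin{itemize}
\item[(1)] The map $\pr$ is $\U$-linear, if $\U$ acts on $Y$ through the
retraction $\U\to\U_J$.
\item[(2)] We have $Y=\U_Jz\cong V_J(\mu)$ as $\U_J$-modules.
\end{itemize}
\end{prop}

\begin{proof}
The degrees in Lemma \ref{lem-gen} all have the same height as $\gamma$. So
the $S$-degree of a nonzero homogeneous element of $Z$ has at least that
height. Hence $\pr(e_i^{(m)}Z)=0$ for $i\in S$ and $m\geq1$, which gives (1).
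Together with Lemma \ref{lem-root} (3), it also follows that
$Y_\Q=U(\n_J)z$.

We prove that every $b\in\B_Z\cap Y$ belongs to $\U_Jz$, by induction on its
height. If $b$ has degree $\gamma$, then $b=\pm z$. Otherwise
$b\in\sum_{j\in J}e_jV_\Q$. By Proposition \ref{prop-can} (1), we then have
$m=\eps_j(b)>0$ for some $j\in J$. Fixing $j$ and the degree of $b$, we use
descending induction on $m$.

Take $b'$ as in Proposition \ref{prop-can} (2), and let $\nu$ be its degree.
The kernel of $\U\to V$ is a left ideal spanned by a subset of $\B$, and it
does not contain $b$. Hence $b'\in\B(\lambda)$. We claim that $b'\in\B_Z$.

For $T\subset S$, write $N_T=(V_T)_\Q$. The operator $e_j^{(m)}$ induces a map
\[
\theta_T:(N_T/e_jN_T)_\nu\longrightarrow e_j^mN_T/e_j^{m+1}N_T,
\]
which sends the class of $b'$ to the class of $b$. By the representation
theory of $\mathfrak{sl}_2$, this map is injective if
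$m\leq\langle h_j,\lambda^T-\nu\rangle$, and it is zero otherwise. This
inequality does not depend on $T$, because $j\notin S$.

For $T=\emptyset$, the class of $b$ is nonzero. So every $\theta_T$ is
injective. For $T=\{i\}$, the image of $b$ in $N_T$ is zero, and hence the
image of $b'$ lies in $e_jN_T$. Since $\eps_j(b')=0$, Proposition
\ref{prop-can} (1) forces $b'\notin\B(\lambda^{\{i\}})$. This proves the claim.

Thus $b'\in Y$, and $b'\in\U_Jz$ by the induction on the height. The element
$e_j^{(m)}b'-b$ of $Y$ is a combination of elements of $\B_Z\cap Y$ with
$\eps_j>m$. These lie in $\U_Jz$ by the descending induction. Hence
$b\in\U_Jz$, and $Y=\U_Jz$.

Finally, $z$ is killed by $f_j$ for $j\in J$. By \eqref{eq-d}, we have
$\langle h_j,\lambda-\gamma\rangle=\mu_j$ for $j\in J$. So $z$ generates a copy
of $V_J(\mu)_\Q$. As $V_J(\mu)$ is torsion-free, $\U_Jz\cong V_J(\mu)$.
\end{proof}

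\section{Invariants}

In this section, we assume that $q\leq M(M+1)^n$. We write
$\mu=\mu'+q\mu''$, where $0\leq\mu'_j<q$ for all $j\in J$. Then
$\mu'_{n+2}=1$ and $\mu''_{n+1}\geq1$, so both $\mu'$ and $\mu''$ have positive
level. We set $V'=V_J(\mu')_k$ and $V''=V_J(\mu'')_k$, with generators $v'$ and
$v''$.

Let $\Fr$ be the endomorphism of the Hopf algebra $(\U_J)_k$ dual to the map
$f\mapsto f^q$ on the coordinate ring. It sends $e_j^{(m)}$ to $e_j^{(m/q)}$ if
$q\mid m$, and to $0$ otherwise. In particular, it is surjective. Its extension
to the completion fixes every element of $\GU_J(k)$. Let $\Fr^*V''$ be the
pullback of $V''$ along $\Fr$, with degrees multiplied by $q$.

\begin{lem}\label{lem-St}
There is a surjection of graded $(\U_J)_k$-modules
$V_J(\mu)_k\to V'\otimes\Fr^*V''$.
\end{lem}

\begin{proof}
The vector $v'\otimes v''$ is killed by $e_j^{(m)}$ for $m>\mu'_j+q\mu''_j$.
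So there is a homomorphism with $v_\mu\mapsto v'\otimes v''$. Let $P$ be its
image.

Consider the subalgebra
\[
\mathfrak u=\{x\in(\U_J)_k\mid(1\otimes\Fr)\Delta(x)=x\otimes1\}.
\]
It is stable under the adjoint action, and it contains $e_j^{(m)}$ for $m<q$.
For $x\in\mathfrak u$, we have
\[
e_j^{(m)}xv'=\sum_{a+b=m}\ad(e_j^{(a)})(x)\,e_j^{(b)}v' .
\]
The terms with $b\geq q$ vanish, since $\mu'_j<q$. So $\mathfrak uv'$ is a
submodule of $V'$, and hence it equals $V'$.

An element $x\in\mathfrak u$ acts on the tensor product as $x\otimes1$.
Therefore $V'\otimes v''\subset P$. The vectors $y$ with $V'\otimes y\subset P$
form a submodule of $\Fr^*V''$, and $v''$ generates $\Fr^*V''$. Hence $P$ is the
whole tensor product.
\end{proof}

\begin{prop}\label{prop-inv}
The space of $U_A(q)$-invariants in $Y_k^\vee$ is infinite-dimensional.
\end{prop}

\begin{proof}
By Proposition \ref{prop-Y}, the group acts on $Y_k^\vee\cong V_J(\mu)_k^\vee$
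through $\GU_J(k)$. By Lemma \ref{lem-St}, this module contains the graded dual
of $V'\otimes\Fr^*V''$. As a representation of $\GU_J(k)$, the latter is the
graded dual of the untwisted product $V'\otimes V''$. Its invariants include the
graded dual of the space of $\U_J$-coinvariants of $V'\otimes V''$.

In each degree, the dimension of these coinvariants is at least the dimension
of the corresponding coinvariants over $\Q$. So it suffices to show that the
completely reducible module $V_J(\mu')_\Q\otimes V_J(\mu'')_\Q$ has infinitely
many irreducible summands.

For each $w$ in the affine Weyl group, there is a summand with extremal weight
$-(\mu'+w\mu'')$. This is the Parthasarathy--Ranga Rao--Varadarajan theorem
for symmetrizable Kac--Moody algebras \cite{Ku}. Since both levels are
positive, $(\mu',w\mu'')$ is unbounded below as $w$ runs through the
translations. Hence the norms of these extremal weights take infinitely many
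values.
\end{proof}

\section{Lifting to the Kernel}

We work with group schemes over $k$ and denote the $q$-th power Frobenius map
by $F$. We write $D=D_\lambda$.

\begin{defn}
Let $\GK$ be the intersection of the kernels of the homomorphisms
$\GU_{A[\lambda]}\to\GU_{A[\lambda^{\{i\}}]}$ for $i\in S$.
\end{defn}

This is a normal subgroup scheme defined by a homogeneous ideal. For
$g\in\GK(R)$, we have $\bar g=1$. By Lemma \ref{lem-D} and Lemma
\ref{lem-exact}, $D$ restricts to a homomorphism $\GK(R)\to\widehat Z_R$.

\begin{lem}\label{lem-Lang}
Let $\GL\subset\GU_{A[\lambda]}$ be a closed subgroup scheme over $k$ defined
by a homogeneous ideal. Then the map $l\mapsto l^{-1}F(l)$ is surjective on
$\GL(\bar k)$.
\end{lem}

\begin{proof}
The Hopf algebra $k[\GL]$ is graded by the height, and its part of height $0$
is $k$. The elements of height at most $m$ generate a finitely generated graded
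Hopf subalgebra. Its spectrum $\GL_m$ is geometrically connected, because such
a graded algebra has no nontrivial idempotents over $\bar k$.

Let $c\in\GL(\bar k)=\varprojlim\GL_m(\bar k)$. By Lang's theorem \cite{La},
the set of solutions of $l^{-1}F(l)=c$ in $\GL_m(\bar k)$ is a coset of
$\GL_m(k)$. So it is finite and nonempty, and the inverse limit of these sets
is nonempty.
\end{proof}

\begin{prop}\label{prop-lift}
For every nonzero $\phi\in Y_k^\vee$, there is $g\in\GK(k)$ such that
$\phi(\pr D(g))\neq0$.
\end{prop}

\begin{proof}
Let $\overline Y$ be the quotient of $Y$ by the components of height greater
than $N$, where $N$ is so large that $\phi$ factors through $\overline Y_k$.
The map $\pr D$ induces a homomorphism $\Theta$ from $\GK$ to the vector group
of $\overline Y_k$. Its coordinates are homogeneous functions.

We first show that $\Theta$ is surjective on $\bar k$-points. For $t\in\bar k$,
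set $x_\beta(t)=\sum_mt^me_\beta^m/m!$. By Lemma \ref{lem-root}, this is an
element of $\GK(\bar k)$, and $D(x_\beta(t))=tz$. By Lemma \ref{lem-D} (2),
\[
\Theta(hx_\beta(t)h^{-1})=t\,hz\qquad\text{for }h\in\GU_J(\bar k).
\]
So the image of $\Theta$ contains the $\bar k$-span of the vectors $hz$.
Suppose that a linear form $\psi$ on $\overline Y_{\bar k}$ kills all of them.
Then $x\mapsto\psi(xz)$ is an element of the polynomial ring $\bar k[\GU_J]$
that vanishes at every $\bar k$-point. Hence it is zero, and $\psi=0$ because
$Y=\U_Jz$.

Now choose $y\in\overline Y_k$ with $\phi(y)\neq0$, and choose
$g'\in\GK(\bar k)$ with $\Theta(g')=y$. The element $g'^{-1}F(g')$ lies in
$\GL=\ker\Theta$. By Lemma \ref{lem-Lang}, it equals $l^{-1}F(l)$ for some
$l\in\GL(\bar k)$. Then $g=g'l^{-1}$ is fixed by $F$, and $\Theta(g)=y$.
\end{proof}

\section{The Cohomological Bound}

We set $H=U_A(q)$ and $G_T=U_{A[\lambda^T]}(q)$ for $T\subset S$. By Lemma
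\ref{lem-funct}, the groups $G_T$ form a commutative cube over $H$, with maps
$G_T\to G_{T'}$ for $T\subset T'$.

\begin{prop}\label{prop-key}
We have
\[
\dim_k(Y_k^\vee)^H\leq\sum_{T\subset S}\dim_kH^{|T|+1}(G_T,k).
\]
\end{prop}

\begin{proof}
The graded duals $X_T=(V_T)_k^\vee$ are discrete $H$-modules. By Lemma
\ref{lem-exact}, they fit into an exact sequence
\begin{equation}\label{eq-dual}
0\to X_S\to\cdots\to\bigoplus_{|T|=1}X_T\to X_\emptyset\to Z_k^\vee\to0 .
\end{equation}
Let $C^\bullet$ denote normalized continuous inhomogeneous cochains, with
coboundary $\delta$. We form two total complexes
\[
\mathcal A^m=\bigoplus_{T\subset S}C^{m+|T|}(H,X_T),\qquad
\mathcal B^m=\bigoplus_{T\subset S}C^{m+|T|}(G_T,k).
\]
On the summand $T$, the differential is $\partial+(-1)^{|T|}\delta$. Here
$\partial$ is the signed sum of the maps to the summands $T\setminus\{i\}$.
These maps are induced by the inclusions $X_T\subset X_{T\setminus\{i\}}$ in
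$\mathcal A$, and they are the inflation maps in $\mathcal B$.

The functors $C^m(H,-)$ are exact on discrete modules. So \eqref{eq-dual} gives
an isomorphism
\[
H^0(\mathcal A)\cong(Z_k^\vee)^H .
\]
It sends a cocycle to the image in $Z_k^\vee$ of its component in
$C^0(H,X_\emptyset)=X_\emptyset$. Filtering $\mathcal B$ by $|T|$, we obtain
\begin{equation}\label{eq-B}
\dim H^1(\mathcal B)\leq\sum_{T\subset S}\dim H^{|T|+1}(G_T,k).
\end{equation}

By Lemma \ref{lem-D} (1), the map $D_{\lambda^T}$ is a continuous $1$-cocycle
on $G_T$. The cup product with it is the map
$\Phi_T:C^m(H,X_T)\to C^{m+1}(G_T,k)$ given by
\[
(\Phi_Tf)(g_0,\ldots,g_m)
=\big\langle D_{\lambda^T}(g_0),\ \bar g_0f(\bar g_1,\ldots,\bar g_m)\big\rangle .
\]
These maps anticommute with $\delta$. By Lemma \ref{lem-D} (3), they commute
with $\partial$. Hence $\bigoplus_T(-1)^{|T|}\Phi_T$ anticommutes with the total
differentials, and it induces a linear map
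\[
\Psi:(Z_k^\vee)^H\longrightarrow H^1(\mathcal B).
\]

For $g\in\GK(k)$, let $\ev_g:\mathcal B^1\to k$ be the evaluation at $g$ of the
component in $C^1(G_\emptyset,k)$. For a coboundary, this component is a signed
sum of normalized cochains inflated from the groups $G_{\{i\}}$, since $\delta$
vanishes on $C^0(G_\emptyset,k)$. The image of $g$ in each $G_{\{i\}}$ is $1$.
So $\ev_g$ kills coboundaries and is defined on $H^1(\mathcal B)$. As
$\bar g=1$ and $D(g)\in\widehat Z_k$, the formula for $\Phi_\emptyset$ gives
\[
\ev_g(\Psi(\chi))=\chi(D(g))\qquad\text{for }\chi\in(Z_k^\vee)^H .
\]

By Proposition \ref{prop-Y} (1), the map $\phi\mapsto\phi\circ\pr$ embeds
$(Y_k^\vee)^H$ in $(Z_k^\vee)^H$. By Proposition \ref{prop-lift} and the last
formula, $\Psi$ is injective on this subspace. The proposition now follows from
\eqref{eq-B}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
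By Proposition \ref{prop-inv} and Proposition \ref{prop-key}, there is
$T\subset S$ such that
\[
H^{|T|+1}(G_T,k)=H^{|T|+1}(G_T,\F_p)\otimes k
\]
is infinite. Set $t=|T|$. The permutations of $S$ preserve $A$ and $\lambda$,
so we may assume that $T=\{1,\ldots,t\}$. Then $A[\lambda^T]$ is the principal
submatrix of $C(M,n)$ indexed by $I\cup\{o_t\}$. It is therefore a principal
submatrix of $B$. By Lemma \ref{lem-funct} (2), $H^{t+1}(U_B(q),\F_p)$ is
infinite, and $t+1\leq n+1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
In (1) and (2) we have $p>M_C$, so $U_C(q)$ is finitely generated by \cite{CR}.
Theorem \ref{thm-main} applies, because $q\leq2^m$ and $q\leq(p-1)p^r$,
respectively.

For (3), choose $\lfloor N/(2m+4)\rfloor$ disjoint blocks of $2m+4$ indices.
For a uniformly random simply-laced matrix, the principal submatrices on these
blocks are independent. Each of them equals $C(1,m)$ with probability
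$2^{-\binom{2m+4}{2}}$. So the probability that none of them does tends to $0$,
and Theorem \ref{thm-main} applies to all the remaining matrices.
\end{proof}

\begin{thebibliography}{CLR}

\bibitem[BE]{BE} R.~Brown and G.~J.~Ellis,
{\em Hopf formulae for the higher homology of a group},
Bull. London Math. Soc. {\bf 20} (1988), 124--128.

\bibitem[CLR]{CLR} I.~Capdeboscq, A.~Lubotzky, and B.~R\'emy,
{\em Presentations: from Kac--Moody groups to profinite and back},
Transform. Groups {\bf 21} (2016), 929--951.

\bibitem[CR]{CR} I.~Capdeboscq and B.~R\'emy,
{\em On some pro-$p$ groups from infinite-dimensional Lie theory},
Math. Z. {\bf 278} (2014), 39--54; arXiv:1302.4174.

\bibitem[GL]{GL} H.~Garland and J.~Lepowsky,
{\em Lie algebra homology and the Macdonald--Kac formulas},
Invent. Math. {\bf 34} (1976), 37--76.

\bibitem[K]{K} V.~G.~Kac,
Infinite Dimensional Lie Algebras, 3rd ed.,
Cambridge University Press, 1990.

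\bibitem[Ku]{Ku} S.~Kumar,
{\em Proof of the Parthasarathy--Ranga Rao--Varadarajan conjecture},
Invent. Math. {\bf 93} (1988), 117--130.

\bibitem[La]{La} S.~Lang,
{\em Algebraic groups over finite fields},
Amer. J. Math. {\bf 78} (1956), 555--563.

\bibitem[L]{L} G.~Lusztig,
Introduction to Quantum Groups, Birkh\"auser, Boston, 1993.

\bibitem[M1]{M1} T.~Marquis,
{\em Around the Lie correspondence for complete Kac--Moody groups and
Gabber--Kac simplicity},
Ann. Inst. Fourier {\bf 69} (2019), 2519--2576; arXiv:1509.01976.

\bibitem[M2]{M2} T.~Marquis,
An Introduction to Kac--Moody Groups over Fields,
European Mathematical Society, Z\"urich, 2018.

\bibitem[Mat]{Mat} O.~Mathieu,
{\em Construction du groupe de Kac--Moody et applications},
C. R. Acad. Sci. Paris S\'er. I Math. {\bf 306} (1988), 227--230.

\bibitem[R]{R} G.~Rousseau,
{\em Groupes de Kac--Moody d\'eploy\'es sur un corps local, II.
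Masures ordonn\'ees},
Bull. Soc. Math. France {\bf 144} (2016), 613--692.

\bibitem[St]{St} R.~Steinberg,
{\em Representations of algebraic groups},
Nagoya Math. J. {\bf 22} (1963), 33--56.

\bibitem[SW]{SW} P.~Symonds and T.~Weigel,
{\em Cohomology of $p$-adic analytic groups},
New Horizons in pro-$p$ Groups, Birkh\"auser, Boston, 2000, 349--410.

\bibitem[T]{T} J.~Tits,
{\em Uniqueness and presentation of Kac--Moody groups over fields},
J. Algebra {\bf 105} (1987), 542--573.

\end{thebibliography}

\end{document}
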